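\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\title[The topology of a random wave determines the metric]{The topological type of a single random wave determines the Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Gaussian combination of the Laplace eigenfunctions of a closed Riemannian manifold with frequencies in $(L-L^\alpha,L]$, $0<\alpha<1$. The distribution of its critical values is asymptotically universal. We prove that its topological type nevertheless determines the geometry. In every dimension $m\ge2$ the manifold, with its metric, can be recovered in the Gromov--Hausdorff sense as $L\to\infty$ from the ordered Reeb graph of one sample. In particular, the laws of the topological types on two non-isometric manifolds are asymptotically mutually singular.
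\end{abstract}
\maketitle
\tableofcontents

\section{Overview}

Nicolaescu \cite{N2} proved that the expected distribution of the critical values of a random sum of eigenfunctions has a limit that depends only on the dimension. In the sequel \cite{N3} he took up the complementary problem of recovering the geometry from the statistics of the random function. We show that, for random waves, one sample suffices, even if it is known only up to diffeomorphisms of the source and of the target.

\subsection{The setup}
Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $m\ge2$. Let $(\Psi_n)$ be a real orthonormal basis of $L^2(M)$ with $-\Delta_g\Psi_n=\lambda_n\Psi_n$. Fix $a\in(0,\frac12]$ once and for all. A \emph{window} is a function $\eta=\eta(L)$ with
\[
L^a\le\eta\le L^{1-a}.
\]
The associated \emph{monochromatic random wave} is
\begin{equation}\label{wave}
u^L=\Bigl(\frac{\vol_g(M)}{D}\Bigr)^{1/2}\sum_{L-\eta<\sqrt{\lambda_n}\le L}\xi_n\Psi_n .
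\end{equation}
Here $D$ is the number of terms and the $\xi_n$ are independent standard Gaussians.

A smooth function is \emph{stable} if it is Morse and takes distinct values at distinct critical points. We write $\Cr(u)$ for the critical set of $u$. The next fact is proved in Appendix \ref{s:stable}.

\begin{proposition}\label{p:stable}
For large $L$ the function $u^L$ is almost surely stable.
\end{proposition}

Stable functions $u$ and $v$ have the same \emph{topological type} if $u\circ\Theta=\varphi\circ v$ for a diffeomorphism $\Theta$ and an increasing diffeomorphism $\varphi$ of $\R$. We use a coarser invariant, the \emph{ordered Reeb graph} $\Gamma(u)$. Its points are the connected components of the level sets of $u$, and its vertices are the components that contain a critical point. The vertices are totally ordered by the values of $u$. Thus $\Gamma(u)$ is a finite graph on the vertex set $\{1,\dots,|\Cr(u)|\}$. It records neither the critical values nor the positions of the critical points.

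If $\Gamma(v)=\Gamma(u)$, we denote by $\sigma:\Cr(v)\to\Cr(u)$ the bijection that sends the $i$-th lowest critical point of $v$ to the $i$-th lowest critical point of $u$.

\subsection{Statements of the main results}
Set $r_L=(\log L)^{17m^3}/L$. Up to the logarithmic factor, this is the wavelength.

\begin{theorem}[Rigidity]\label{th:main}
For every $\ve>0$ and $L>1$ there is a class $\cG(\ve,L)$ of triples $(M,g,u)$, with $\dim M=m$ and $u$ stable, which depends only on $m,a,\ve,L$ and has the following properties.
\begin{enumerate}
\item[(a)] For every fixed $(M,g)$ and every window, $(M,g,u^L)\in\cG(\ve,L)$ with probability tending to $1$ as $L\to\infty$.
\item[(b)] Suppose that $(M,g,u)$ and $(M',g',v)$ belong to $\cG(\ve,L)$ and $\Gamma(u)=\Gamma(v)$. Then there is a set $P\subset\Cr(v)$ such that $P$ is $r_L$-dense in $M'$, $\sigma(P)$ is $r_L$-dense in $M$, and
\[
\bigl|\dist_g(\sigma p,\sigma q)-\dist_{g'}(p,q)\bigr|\le\ve\dist_{g'}(p,q)+r_L,\qquad\forall p,q\in P .
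\]
\end{enumerate}
\end{theorem}

In particular, a diffeomorphism that conjugates two typical waves is almost an isometry on a very dense set of critical points. No assumption is made on the curvature or on the geodesic flow.

\begin{corollary}[Reconstruction]\label{c:rec}
There are maps $X_L$ from ordered graphs to closed Riemannian manifolds, depending only on $m,a,L$, such that for every $(M,g)$ and every window
\[
d_{GH}\bigl(X_L(\Gamma(u^L)),(M,g)\bigr)\longrightarrow0\quad\text{in probability as }L\to\infty .
\]
\end{corollary}

\begin{corollary}[Singularity]\label{c:sing}
Let $u^L$ and $v^L$ be random waves on $m$-dimensional manifolds $(M,g)$ and $(M',g')$ that are not isometric. Then the total variation distance between the laws of $\Gamma(u^L)$ and $\Gamma(v^L)$ tends to $1$. The same is true of the laws of the topological types.
\end{corollary}

This applies, for example, to manifolds that are isospectral and locally isometric but not isometric.

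Universality enters the proof as a tool. It converts the rank of a critical value into an approximation of the value itself. We need it for a single sample and with a power saving. Let
\[
K(x)=\int_{S^{m-1}}e^{ix\cdot\theta}\,d\theta,\qquad x\in\R^m,
\]
where $d\theta$ is the uniform probability measure. We also write $K(r)$ for its value on $|x|=r$. Let $F$ be the centered Gaussian field with covariance $K(x-y)$, and define
\[
\nu(dt)=\Bigl(\frac m{2\pi}\Bigr)^{m/2}\E\bigl(|\det\nabla^2F(0)|\bigm|F(0)=t\bigr)\frac{e^{-t^2/2}}{\sqrt{2\pi}}\,dt .
\]
Given $F(0)=t$, the Hessian is a nondegenerate Gaussian on the symmetric matrices of trace $-t$. Hence $\nu$ has a positive, bounded, continuous density.

\begin{theorem}[Quantitative universality]\label{th:univ}
Let $\beta=a/(240m)$. With probability tending to $1$,
\begin{equation}\label{univ}
\sup_{t\in\R}\left|\frac{\#\{p\in\Cr(u^L):u^L(p)\le t\}}{L^m\vol_g(M)}-\nu(-\infty,t]\right|\le\frac{L^{-\beta}}{\log L}.
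\end{equation}
\end{theorem}

\begin{remark}
The wave \eqref{wave} is a normalized increment of the random function of \cite{N2}, which uses all frequencies in $[0,L]$. Our proof needs many more critical points than degrees of freedom, and it does not cover that full band. It does not cover windows of bounded width either. We make no claim that $X_L$ can be computed efficiently.
\end{remark}

\subsection{Related results}
Arnold \cite{Ar} proposed the study of the topological types of polynomials and trigonometric polynomials as a version of Hilbert's sixteenth problem. The types of Morse functions on $S^2$ were counted in \cite{N1}.

The known limit laws for the local structure of random waves do not depend on the manifold. Besides \cite{N2}, examples are the laws of Nazarov and Sodin \cite{NS1,NS2} for the number of nodal components, of Sarnak and Wigman \cite{SW} for their topologies and nestings, and of Gass \cite{Ga} for the wave seen from a random point.

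B\'erard, Besson and Gallot \cite{BBG}, Zelditch \cite{Ze} and Nicolaescu \cite{N3} recover $g$ from what is, in probabilistic terms, the covariance of the differential of the random function at each point. This requires the law of the function on a known manifold. Gnutzmann, Smilansky and their collaborators \cite{GSS,GKS} asked whether the nodal counts of the whole sequence of eigenfunctions determine the geometry. In manifold learning, the metric has been recovered from noisy distances \cite{FILN} and from random geometric graphs \cite{HJM}, where the observations are generated directly from the distances. Our problem is closer in spirit to the shotgun assembly of Mossel and Ross \cite{MR}: one has to find the relative positions of many unlabelled pieces. We know of no earlier result that recovers a metric from the topological type of one random function.

We use Yomdin's quantitative Sard theorem \cite{Yo,YC} and the stability of the fractional isocapacitary inequality, due to Cinti, Ognibene and Ruffini \cite{COR}. Lemma \ref{l:equi} adapts the method of \cite{NS1,NS2}. Proposition \ref{p:ball} is a spectral relative of the theorem of Karasev, Petrunin and Plakhov \cite{KPP} that balls have the least mean shadow for their volume. Indeed, heuristically a wave has one degree of freedom for each ray that meets a given set. Fractional energies of order $\frac12$ also appear in the recent work \cite{GPS} on quadratic functionals of random waves.

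\subsection{Organization of the paper}
Here is the principle of the proof. On a ball whose radius is $R$ in units of $1/L$, a wave has about $R^m$ critical values but only
\begin{equation}\label{dof}
d=\frac{2R^{m-1}}{(m-1)!}
\end{equation}
degrees of freedom. So the list of these values can be compressed. By Theorem \ref{th:univ}, the matching critical points of $u$ have nearly the same values as those of $v$. We show that a list of critical values of a typical $u$ can be compressed only if the covariance matrix of the corresponding points has small numerical rank. Among sets of a given volume, only near-balls have rank as small as $d$. Hence $\sigma$ maps balls to balls of the same radius. To control the number of possible positions of the matching points, we use nodal domains that contain many critical points. The Reeb graph forces the critical points of such a domain to stay together.

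Subsection \ref{s:prelim} collects spectral estimates, and Subsection \ref{s:univ} proves Theorem \ref{th:univ}. The nodal domains, the compression estimates and the extremal property of balls are treated in Subsections \ref{s:mark}, \ref{s:comp} and \ref{s:ball}. They are combined in Subsection \ref{s:main}, and the corollaries follow in Subsection \ref{s:cor}. Appendix \ref{s:F} contains three facts about the field $F$.

\section{Proofs}

\subsection{Conventions and spectral estimates}\label{s:prelim}
From now on \emph{distances, volumes and derivatives refer to the rescaled metric $L^2g$}. The volume of $M$ is then $V=L^m\vol_g(M)$. We write $u=u^L$, and ``whp'' means with probability tending to $1$. The ball of radius $r$ about the origin of $\R^m$ is $B_r$.

Fix $\ve>0$, small in terms of $m$, and set
\begin{gather*}
\delta=L^{-\beta},\qquad h=\delta^{\ve},\qquad \rho=(\log L)^{4m},\qquad R=\rho^{4m^2},\\
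b=\frac a4,\qquad J=\Bigl\lceil\frac2\ve\Bigr\rceil+1,\qquad k=\Bigl\lceil\frac{m+1}{\beta\ve}\Bigr\rceil .
\end{gather*}
The number $d$ is given by \eqref{dof}, and $L$ is always large. Note that $L^{-b}\ll\delta\ll h$, and that any positive power of $h$ is much smaller than any negative power of $R$.

Constants may depend on $m,a,\ve$ and, through Subsection \ref{s:comp}, on $(M,g)$. They never depend on $L$. \emph{The constants implied in $O(\ve)$ and $O(\ve^{1/6})$ depend only on $m$.}

H\"ormander's local Weyl law \cite{Ho} (see \cite[\S1]{Ga} for this form) states that, uniformly in $p,q\in M$,
\[
\sum_{\lambda_n\le L^2}\Psi_n(p)\Psi_n(q)=\frac{|S^{m-1}|}{(2\pi)^m}\int_0^LK\bigl(t\dist_g(p,q)\bigr)t^{m-1}dt+O(L^{m-1}).
\]
In particular $D\asymp\eta L^{m-1}$. We have $|K(r)|+|K'(r)|\le C(1+r)^{-1/2}$. For $1-\eta/L\le t\le1$ this gives
\[
|K(tr)-K(r)|\le C\min(r\eta/L,r^{-1/2})\le CL^{-a/3}.
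\]
Therefore the covariance $\cE(p,q)=\E\,u(p)u(q)$ satisfies
\begin{equation}\label{cov}
\cE(p,q)=K(\dist(p,q))+O(L^{-a/3}),\qquad\forall p,q\in M .
\end{equation}

Let $H$ be the space of functions of the form \eqref{wave}, normed by the Euclidean norm of the coefficients $(\xi_n)$. On $H$ the operator $\Delta$ has norm at most $1$, and $\Delta+1$ has norm at most $2L^{-a}$. By \eqref{cov} and elliptic estimates,
\begin{equation}\label{CM}
\|\nabla^jw\|_{\infty}\le C_j\|w\|_H,\qquad\|\nabla^jw\|_{L^2}^2\le C_j\frac VD\|w\|_H^2,\qquad w\in H .
\end{equation}
Thus all derivatives of $\cE$ are bounded. By interpolation with \eqref{cov}, in normal coordinates at any point and for bounded $x,y$,
\begin{equation}\label{covd}
\partial_x^\alpha\partial_y^{\alpha'}\cE(x,y)=\partial_x^\alpha\partial_y^{\alpha'}K(x-y)+O(L^{-b}).
\end{equation}

Call $u$ \emph{tame} if $|\nabla^ju|\le\log L$ for $0\le j\le J$ and $|(\Delta+1)u|\le L^{-a}\log L$ everywhere. Apply the Borell--TIS inequality \cite{AT} on each of $O(V)$ unit balls. It shows that $u$ is tame outside an event of probability at most $e^{-\log^2L/C}$.

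\subsection{Proof of Theorem \ref{th:univ}}\label{s:univ}
Put $\kappa=\delta^5=L^{-b/(12m)}$ and $\tau=\kappa^3$. Let $\chi:\R\to[0,1]$ be smooth with $|\chi'|\le2/\kappa$. Let $\psi_\tau=\tau^{-m}\psi(\cdot/\tau)$, where $\psi$ is a smooth radial probability density supported in $B_1$. Define
\[
N_\chi=\sum_{p\in\Cr(u)}\chi(u(p)),\qquad\widetilde N_\chi=\int_M\psi_\tau(\nabla u)\,|\det\nabla^2u|\,\chi(u).
\]

\emph{Means.} Let $|y|\le\tau$. By \eqref{covd}, the conditional law of $(u,\nabla^2u)$ at a point, given $\nabla u=y$, can be coupled with the law of $(F,\nabla^2F)$ with an error $O(L^{-b/2})$ in every $L^q$. The Kac--Rice formula \cite{AT} and Fubini's theorem show that both $\E N_\chi$ and $\E\widetilde N_\chi$ equal
\[
V\Bigl(\int\chi\,d\nu+O(\tau+L^{-b/2}/\kappa)\Bigr)=V\int\chi\,d\nu+O(\kappa V).
\]
Let $N'$ be the number of critical points with $|\det\nabla^2u|\le\kappa$. The Kac--Rice formula also gives $\E N'\le C\kappa V$.

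\emph{Variance.} The integrand of $\widetilde N_\chi$ is a function of the $2$-jet of $u$ whose gradient is at most $C\tau^{-m-1}(1+|\nabla^2u|)^m$. The Gaussian Poincar\'e inequality, Cauchy--Schwarz and \eqref{CM} give
\[
\operatorname{var}\widetilde N_\chi\le C\tau^{-2m-2}V^2/D\le C\kappa^2V^2 .
\]

\emph{Comparison.} Suppose $u$ is tame and $p$ is a critical point with $|\det\nabla^2u(p)|>\kappa$. The eigenvalues of the Hessian have modulus at least $\kappa(\log L)^{1-m}$. Trivialize $TM$ by radial parallel transport. By the inverse function theorem, $\nabla u$ is injective on $B(p,3\kappa^{3/2})$, and it maps a subset of $B(p,\kappa^{3/2})$ diffeomorphically onto $B_\tau$. The Jacobian there is $(1+O(L^{-1}))|\det\nabla^2u|$. So this subset contributes at least $\chi(u(p))-\kappa$ to $\widetilde N_\chi$. These subsets are disjoint, and hence for tame $u$
\[
N_\chi\le\widetilde N_\chi+N'+\kappa|\Cr(u)| .
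\]
Apply this to $\chi$, and use the estimates on the means and the variance. We get
\[
\E\bigl[(N_\chi-\E N_\chi)_+;\ u\text{ tame}\bigr]\le C\kappa V.
\]
Conditioning on $\nabla u(p)=0$ leaves $u$ centered and decreases its covariance. By Anderson's inequality it does not increase the probability that $u$ is not tame. The weighted Kac--Rice formula \cite{AW} therefore gives $\E[N_\chi;\ u\text{ not tame}]\le CVe^{-\log^2L/C}$. Since $\E|X-\E X|=2\E(X-\E X)_+$, we conclude that
\[
\E\Bigl|N_\chi-V\int\chi\,d\nu\Bigr|\le C\kappa V .
\]

For each $t\in\kappa^{1/4}\mathbb Z$ with $|t|\le2\log L$, choose $\chi$ equal to $1$ on $(-\infty,t]$ and to $0$ on $[t+\kappa,\infty)$. By Markov's inequality, all the corresponding errors are at most $\kappa^{1/4}V$, except with probability $O(\kappa^{1/2}\log L)$. By monotonicity and tameness, the left side of \eqref{univ} is whp $O(\kappa^{1/4})=O(\delta^{5/4})$. \qed

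\subsection{Markers}\label{s:mark}
Let $c\in(0,1)$ and $s\ge0$. A connected component $\Omega$ of a sublevel set $\{f<t\}$ is \emph{$s$-admissible} if
\begin{itemize}
\item it contains at most $1/c$ critical points, and $\inf_\Omega f>-1/c-s$;
\item it contains $k^2$ critical points whose values are below $-c+s$ and differ pairwise by more than $c-2s$.
\end{itemize}
By Lemma \ref{l:exist} we can fix $c=c(m,k)$ so that $\{F<0\}$ has a bounded $0$-admissible component with positive probability.

A \emph{marker} of $u$ is a $0$-admissible component of $\{u<0\}$ of diameter at most $\rho$. A \emph{weak marker} is a $\delta$-admissible component of $\{u<t\}$ for some $|t|\le\delta$, of any diameter. The \emph{root} of a component is its lowest point. Let $Z^-(u)\subset Z^+(u)$ be the sets of roots of markers and of weak markers.

\begin{lemma}\label{l:equi}
There is $\zeta=\zeta(m,a,\ve)>0$ such that whp every ball $B\subset M$ of radius $\rho$ satisfies
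\begin{equation}\label{equi}
(1-\ve)\zeta|B_\rho|\le|Z^-(u)\cap B|\le|Z^+(u)\cap B|\le(1+\ve)\zeta|B_\rho| .
\end{equation}
\end{lemma}

\begin{proof}
For $f\in C^2(\bar B_r)$, let $X(f)$ count the $0$-admissible components of $\{f<0\}$ with closure in $B_r$. Let $Y(f)$ count the critical points of $f|_{\partial B_r}$. By stationarity and the choice of $c$ we have $\E X(F)\ge r^m/C$ for large $r$. The Kac--Rice formula gives $\E X(F)<\infty$ and $\E Y(F)\le Cr^{m-1}$. Fix $r$ with $\E Y(F)\le\frac\ve2\E X(F)$, and set $\zeta=\E X(F)/|B_r|$.

Let $o$ range over a maximal $1$-separated subset of $M$, and let $\rho'=\rho\pm(r+1)$. In normal coordinates at $o$, put $u_x=u(x+\cdot)\in C^2(\bar B_r)$. Let $\mu_o$ be the distribution of $u_x$ when $x$ is uniform in $B_{\rho'}$. We claim that for every Lipschitz function $G\ge0$ on $C^2(\bar B_r)$ and every $q\in[1,2m]$,
\begin{equation}\label{emp}
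\max_o\bigl|\,\|G\|_{L^q(\mu_o)}-\|G(F)\|_{L^q}\bigr|\to0\quad\text{in probability.}
\end{equation}
By \eqref{cov} and Schur's test, the operator with kernel $\cE$ on $L^2(B(o,2\rho))$ has norm at most $C\rho^{m-1/2}$. Hence $\int_{B(o,2\rho)}w^2\le C\rho^{m-1/2}$ whenever $\|w\|_H\le1$. Apply this to the functions $\Delta^jw$ and use elliptic estimates. It follows that $\|w_x\|^2_{C^2}$ has mean at most $C\rho^{-1/2}$ over $x\in B_{\rho'}$. It is also bounded, by \eqref{CM}. Thus $\|G\|_{L^q(\mu_o)}$ is a Lipschitz function on $H$ with constant $C\rho^{-1/(4m)}=C/\log L$. By Gaussian concentration, its deviations of any fixed size have probability $o(1/V)$. By \eqref{covd}, its $q$-th moment tends to $\E G(F)^q$ uniformly in $o$. This proves \eqref{emp}.

Consequently the $\mu_o$ converge weakly to the law of $F$, uniformly in $o$, in probability. Moreover whp $\max_o\int\|f\|_{C^1}^{2m}d\mu_o\le C$.

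By Lemma \ref{l:nondeg} and Bulinskaya's lemma \cite{AW}, the following hold almost surely. The functions $F$ and $F|_{\partial B_r}$ are Morse and have $0$ as a regular value. No critical point of $F$ lies on $\partial B_r$. No critical value equals $-c$ or $-1/c$, and no two differ by $0$ or $c$. Near such an $F$, the functions $X$ and $Y$ are constant. Furthermore, for $f$ near $F$ and $t$ near $0$, the components of $\{f<t\}\cap\bar B_r$ correspond to those of $\{F<0\}\cap\bar B_r$, and their lowest points do not depend on $t$. At most $Y(F)$ of them meet $\partial B_r$.

Let $n^\pm(x)=|Z^\pm(u)\cap(x+B_r)|$. By the last paragraph and the weak convergence,
\[
X(u_x)\le n^-(x)\le n^+(x)\le X(u_x)+Y(u_x)
\]
for all but a proportion $o(1)$ of the points $x\in B_{\rho'}$. Also, the distribution of $(X,Y)(u_x)$ tends to that of $(X,Y)(F)$.

Two distinct roots cannot be joined by a segment on which $u<-c/2$. Hence $n^+(x)\le C(1+\|u_x\|_{C^1})^m$, and the mean square of $n^+$ is bounded. So the means of $n^\pm$ over $B_{\rho'}$ lie between $\E X(F)-o(1)$ and $\E(X+Y)(F)+o(1)$. Finally,
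\[
|Z^\pm(u)\cap B_{\rho'-r}|\le\frac1{|B_r|}\int_{B_{\rho'}}n^\pm(x)\,dx\le|Z^\pm(u)\cap B_{\rho'+r}| .
\]
Every ball of radius $\rho$ lies between $B(o,\rho-1)$ and $B(o,\rho+1)$ for some $o$, so \eqref{equi} follows.
\end{proof}

\begin{lemma}\label{l:diam}
Whp every weak marker has diameter at most $1/h$.
\end{lemma}

\begin{proof}
Put $\tau=h^{1/2}$ and fix an integer $j$ with $\tau^{j-1}\le L^{-m-1}$. We claim that whp $\int|\nabla u|\,ds\ge\tau$ along every path whose endpoints are at distance $1$.

Suppose $u$ is tame and some path starting at a point $o$ violates this. The path crosses the shells $\frac{2i-1}{2j}\le\dist(o,\cdot)\le\frac{2i}{2j}$, $1\le i\le j$. In each shell it has a point where $|\nabla u|\le2j\tau$. Along the whole path $u$ varies by at most $\tau$. Move these points to a fixed $\tau$-net. We obtain points $x_1,\dots,x_j$, with mutual distances in $[\frac1{4j},3]$, such that
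\[
|\nabla u(x_i)|+|u(x_i)-u(x_1)|\le C\tau\log L,\qquad1\le i\le j .
\]
There are at most $CV\tau^{-mj}$ such tuples in the net. By Lemma \ref{l:nondeg}, compactness and \eqref{covd}, each satisfies these inequalities with probability at most $C(\tau\log L)^{mj+j-1}$. The union bound proves the claim.

For tame $u$ we have $\int|\nabla u|\,ds\le2\log L$ along each gradient line. So each gradient line has diameter at most $C\tau^{-1}\log L$. Every point of a weak marker flows down to one of its at most $1/c$ critical points. Since the weak marker is connected, its diameter is at most $C\tau^{-1}\log L\le1/h$.
\end{proof}

\subsection{Compressing critical values}\label{s:comp}
Yomdin's theorem \cite{Yo}, \cite[Ch.~1]{YC} states the following. If $Q$ is a polynomial of degree less than $J$ on a ball of radius $h$ in $\R^m$, then $Q(\{|\nabla Q|\le t\})$ can be covered by $C(m,J)$ intervals of length $th$. Taylor's formula extends this to smooth functions.

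\begin{lemma}\label{l:sard}
If $f$ is smooth on a ball of radius $h$ and $t\ge h^{J-1}\sup|\nabla^Jf|$, then $f(\{|\nabla f|\le t\})$ can be covered by $C(m,J)$ intervals of length $th$. \qed
\end{lemma}

The critical values in a ball of radius $R$ can be described by about $d\log_2(1/\delta)$ bits, in the following sense.

\begin{lemma}\label{l:comp}
There is a family $\cF$ of at most $\delta^{-(1+O(\ve))d}$ subsets of $\R$, each with at most $h^{-m-1}$ elements and depending only on $m,a,\ve,L$, with the following property. If $u$ is tame and $o\in M$, then for some $E\in\cF$ all critical values of $u$ on $B(o,R)$ are within $\delta$ of $E$.
\end{lemma}

\begin{proof}
Use normal coordinates at $o$, and let $\Delta_0$ be the Euclidean Laplacian. Tameness gives $|(\Delta_0+1)u|\le\delta^4$ on $B_{2R}$. Subtract from $u$ the convolution of $1_{B_{2R}}(\Delta_0+1)u$ with a real fundamental solution of $\Delta_0+1$. We get a solution $f$ of $(\Delta_0+1)f=0$ on $B_{2R}$ with $\|f-u\|_{C^1}\le CR^m\delta^4\le\delta^3$. Expand it in spherical harmonics:
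\[
f(s\theta)=\sum_{n\ge0}j_n(s)Y_n(\theta),\qquad j_n(s)=s^{1-m/2}J_{n+m/2-1}(s).
\]
The function $z=sJ_\mu'/J_\mu$ satisfies $sz'=\mu^2-s^2-z^2$ and $z=\mu+O(s^2)$. It follows that $z\ge\mu-s$ on $(0,\mu)$. Hence $sj_n'/j_n\ge n-s\ge\ve R$ when $n>(1+3\ve)R$ and $s\le(1+2\ve)R$.

Consider the sum of the terms with $n>(1+3\ve)R$. On each sphere of radius at most $(1+\ve)R$, its $L^2(d\theta)$-norm is at most
\[
\Bigl(\frac{1+\ve}{1+2\ve}\Bigr)^{\ve R}\sup|f|\le\delta^3 .
\]
By interior estimates, $u$ is within $\delta^2$ in $C^1(B_R)$ of the space $\mathcal H$ spanned by the functions $j_nY_n$ with $n\le(1+3\ve)R$. This space has dimension $(1+O(\ve))d$.

Consider all functions on $B_{R+1}$ with $C^J$-norm at most $\log^2L$ that are within $\delta^2$ of $\mathcal H$ in $C^1(B_R)$. Choose a maximal subset that is $\delta$-separated in $C^1(B_R)$. By a volume comparison in $\mathcal H$, it has at most $(C\delta^{-1}\log^2L)^{\dim\mathcal H}\le\delta^{-(1+O(\ve))d}$ elements. One of them, $f_0$, is within $\delta$ of $u$. The critical values of $u$ on $B_R$ are then within $\delta$ of $f_0(B_R\cap\{|\nabla f_0|\le\delta\})$. By Lemma \ref{l:sard}, the $\delta$-neighborhood of this set is covered by $C(R/h)^m\le h^{-m-1}$ intervals of length $\delta$. Their centers form the set $E$ attached to $f_0$.
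\end{proof}

The next estimate requires no lower bound on the Hessians. This matters, because we shall have no control over which critical points it is applied to.

\begin{lemma}\label{l:small}
Let $r\le R^{m+1}$, $t_1,\dots,t_r\in\R$ and $x_1,\dots,x_r\in M$. Suppose the eigenvalues of $(\cE(x_i,x_j))$ are at least $\frac12h^{1/2}$. Consider the event that $u$ is tame and has, for each $i$, a critical point in $B(x_i,h)$ with value within $2\delta$ of $t_i$. Its probability is at most $(\delta/h^2)^r$.
\end{lemma}

\begin{proof}
Let $y_i=u(x_i)$. Gaussian regression gives $u=u^\perp+\sum y_iw_i$, where $u^\perp$ is independent of $y$ and $w_i(x_j)=\delta_{ij}$. The density of $y$ is at most $h^{-r}$, and $\|\sum y_iw_i\|_H^2\le2rh^{-1/2}|y|_\infty^2$. By \eqref{CM},
\[
\Bigl\|\nabla\sum y_iw_i\Bigr\|_\infty\le h^{-1/3}|y|_\infty .
\]
Fix $u^\perp$, and let $A\subset[-\log L,\log L]^r$ be the set of those $y$ for which the event occurs.

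Let $Q$ be a cube of side $t\ge\delta$, and fix $y\in A\cap Q$, with corresponding function $u$. Let $y'\in A\cap Q$ be arbitrary, with function $u'$ and critical points $p_i'$. Then $|\nabla u(p_i')|\le h^{-1/3}t$. By Lemma \ref{l:sard}, $u(p'_i)$ lies in a union of $C$ intervals of length $h^{2/3}t$ that do not depend on $y'$. On the other hand,
\[
y_i'-y_i=(u'-u)(p_i')+O(h^{2/3}t)=t_i-u(p'_i)+O(h^{2/3}t+\delta).
\]
Thus $A\cap Q$ is covered by $C^r$ cubes of side $\max(\delta,h^{2/3}t)$.

Start with $t=2\log L$ and repeat this at most $J$ times. It follows that $A$ is covered by $C^{Jr}$ cubes of side $\delta$. Its probability is at most $(C^J\delta/h)^r\le(\delta/h^2)^r$.
\end{proof}

Call a finite set $T\subset M$ \emph{free} if all eigenvalues of the matrix $\bigl(K(\dist(p,q))\bigr)_{p,q\in T}$ are at least $h^{1/2}$.

\begin{proposition}\label{p:incomp}
There is $C_0=C_0(m)$ such that whp the following holds. Let $T\subset\Cr(u)$ be a free set with $|T|\le R^{m+1}$ that is covered by $j$ balls of radius $h^{-2}$. If all values of $u$ on $T$ are within $2\delta$ of a single set $E\in\cF$, then
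\begin{equation}\label{incomp}
|T|\le(1+C_0\ve)(d+\ve kj).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $u$ is tame and $j\le r:=|T|$. Move the centers of the balls to a fixed $1$-net of $M$, and the points of $T$ to a fixed $h$-net. By \eqref{cov}, the new points satisfy the hypothesis of Lemma \ref{l:small}.

There are at most $(CV)^j\le\delta^{-\ve kj}$ choices for the centers. Given these and $E$, each point has at most $Cjh^{-3m}$ possible positions and $h^{-m-1}$ possible target values. So for given $r$ and $j$, such a set $T$ exists with probability at most
\[
|\cF|\,\delta^{-\ve kj}\bigl(\delta h^{-4m-4}\bigr)^r\le\delta^{(1-O(\ve))r-(1+O(\ve))d-\ve kj}.
\]
If \eqref{incomp} fails and $C_0$ is large enough, this is at most $\delta^{\ve d}$. Sum over the at most $R^{2m+2}$ pairs $(r,j)$.
\end{proof}

\subsection{An extremal property of balls}\label{s:ball}
The function $K^2$ is the characteristic function of the difference of two independent uniform points of $S^{m-1}$. That difference has density
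\[
\omega(\xi)=\frac{c_m}{|\xi|}\Bigl(1-\frac{|\xi|^2}4\Bigr)^{\frac{m-3}2}\quad(|\xi|<2),\qquad c_m=\frac{|S^{m-2}|}{|S^{m-1}|^2}.
\]
For a measure $\mu$ with Fourier transform $\hat\mu(\xi)=\int e^{-ix\cdot\xi}d\mu$, define the Riesz energy
\[
I(\mu)=c_m\int\frac{|\hat\mu(\xi)|^2}{|\xi|}\,d\xi=a_m\iint\frac{d\mu(x)d\mu(y)}{|x-y|^{m-1}},\qquad a_m=\frac{2(2\pi)^{m-1}}{|S^{m-1}|^2}.
\]
For compact $A$, let $1/\capa(A)$ be the infimum of $I$ over the probability measures on $A$.

The density $(1-|x|^2)^{-1/2}$ on $B_1$ has mass $|S^m|/2$, and its integral along every chord is $\pi$. In polar coordinates one sees that its potential is constant on $B_1$, equal to $a_m\pi|S^{m-1}|/2$. So it is proportional to the equilibrium measure, and
\begin{equation}\label{I0}
I_0:=\frac1{\capa(\bar B_1)}=\frac{(2\pi)^m}{|S^{m-1}||S^m|}=\frac{(m-1)!}2=\frac{R^{m-1}}d .
\end{equation}
The last equality matches the capacity of a ball with the dimension count in Lemma \ref{l:comp}. This is why we obtain an isometry and not only a bi-Lipschitz map.

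Up to a constant factor, $\capa$ is the capacity associated with the seminorm of $\dot H^{1/2}$; see \cite{La}. Theorem 1.1 of \cite{COR}, with $s=\frac12$, therefore says the following. For every compact $A$ of positive volume there is a ball $B$ with $|B|=|A|$ and
\begin{equation}\label{cor}
\frac{\capa(A)}{\capa(\bar B_1)}\Bigl(\frac{|B_1|}{|A|}\Bigr)^{\frac{m-1}m}\ge1+c(m)\Bigl(\frac{|A\triangle B|}{|A|}\Bigr)^6,\qquad c(m)>0 .
\end{equation}

\begin{proposition}\label{p:ball}
Fix $\zeta>0$ and a small $\ve>0$. Let $\rho$ be sufficiently large, let $R\ge\rho^{4m^2}$, and define $d$ by \eqref{dof}. Suppose that the finite set $S\subset\R^m$ satisfies:
\begin{enumerate}
\item[(i)] every ball of radius $\rho$ contains at most $\zeta|B_\rho|$ points of $S$;
\item[(ii)] $|S|\ge(1-\ve)\zeta|B_R|$;
\item[(iii)] $\sum_{p,q}w_pw_qK(p-q)^2\ge(1-\ve)/d$ for every probability vector $(w_p)_{p\in S}$.
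\end{enumerate}
Then some ball of radius $R$ contains at least $(1-O(\ve^{1/6}))\zeta|B_R|$ points of $S$.
\end{proposition}

\begin{proof}
Let $f(x)=|S\cap B(Rx,\rho)|/(\zeta|B_\rho|)$. Then $0\le f\le1$ and $\int f\ge(1-\ve)|B_1|$. Minimize the convex and coercive functional
\[
I(wf)+\ve^3\int w^2f
\]
over all $w\ge0$ in $L^2(f\,dx)$ with $\int wf=1$. Let $w$ be the minimizer, $\Lambda$ the minimum, and $U=a_m|\cdot|^{1-m}*(wf)$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
\ve^3w=(\Lambda-U)_+\quad\text{a.e. on }\{f>0\}.
\end{equation}
Testing with a constant gives $\Lambda\le C$. Hence $w\le C$.

\medskip\noindent\textbf{Step 1.} \emph{We have $\Lambda\ge I(wf)\ge(1-2\ve)I_0$.}

Let $w_p$ be $(\zeta R^m)^{-1}$ times the mean of $w$ on $B(p/R,\rho/R)$. This is a probability vector with $w_p\le CR^{-m}$. Put $W(\xi)=\sum w_pe^{-ip\cdot\xi}$. The sum in (iii) equals $\int|W|^2\omega$, and $|W(\xi)-\widehat{wf}(R\xi)|\le\rho|\xi|$. Set $N=R^{1/(2m)}$ and split the integral into three parts.

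The region $|\xi|\le N/R$ contributes at most
\[
(1+o(1))R^{1-m}I(wf)+C\rho(N/R)^m=R^{1-m}\bigl(I(wf)+o(1)\bigr).
\]

Next, (i) gives
\[
\int_{|\xi|\le2}|W|^2\le C\sum_{p,q}w_pw_qe^{-|p-q|^2}\le C\rho^mR^{-m}.
\]
On the region $N/R\le|\xi|\le2-R^{-3/2}$ we have $\omega\le CR/N$. If $m\ge3$, this bound holds up to $|\xi|=2$. The contribution is at most $C\rho^mR^{1-m}/N=o(R^{1-m})$.

There remains the annulus $2-R^{-3/2}\le|\xi|\le2$ when $m=2$. Its $\omega$-mass is $O(R^{-3/4})$. For $s\in[1,2]$, the mean of $|W|^2$ on the circle $|\xi|=s$ is
\[
\sum_{p,q}w_pw_qK(s(p-q))\le C\max_p\sum_q\frac{w_q}{(1+|p-q|)^{1/2}}\le CR^{-1/2}.
\]
Here we used (i) for the terms with $|p-q|\le R$, and $\sum w_q=1$ for the others. So the annulus contributes $O(R^{-5/4})=o(R^{-1})$.

Step 1 now follows from (iii) and \eqref{I0}.

\medskip\noindent\textbf{Step 2.}
The set $A=\{U\ge(1-\ve)\Lambda\}$ is compact, because $U$ is continuous and vanishes at infinity. By \eqref{EL},
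\[
\ve^2\Lambda^2\int_{A^c}f\le\ve^6\int w^2f\le\ve^3\Lambda .
\]
Therefore $|A|\ge\int_Af\ge(1-O(\ve))|B_1|$. For any probability measure $\mu$ on $A$, Cauchy--Schwarz gives
\[
(1-\ve)\Lambda\le\int U\,d\mu\le\sqrt{I(wf)I(\mu)}\le\sqrt{\Lambda I(\mu)} .
\]
By Step 1, $\capa(A)\le(1+O(\ve))\capa(\bar B_1)$.

Now \eqref{cor} shows that $|A|=(1+O(\ve))|B_1|$, and that $|A\triangle B|=O(\ve^{1/6})$ for some unit ball $B$. Thus $\int_Bf\ge(1-O(\ve^{1/6}))|B_1|$. By the definition of $f$, the $\rho$-neighborhood of $RB$ contains at least $\zeta R^m\int_Bf$ points of $S$. By (i), only $o(R^m)$ of them lie outside $RB$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{s:main}
Call a triple $(M,g,u)$, with $u$ stable, \emph{good} if it has the following properties with respect to the metric $L^2g$.
\begin{enumerate}
\item[(G1)] Every exponential map is $(1+L^{-1})$-bi-Lipschitz on $B_{L^{1/4}}$, and $|\nabla u|\le\log L$.
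\item[(G2)] The estimate \eqref{univ} holds.
\item[(G3)] The estimate \eqref{equi} holds for all balls of radius $\rho$.
\item[(G4)] Every weak marker has diameter at most $1/h$.
\item[(G5)] For each ball of radius $R$, the critical values of $u$ on it are within $\delta$ of some $E\in\cF$.
\item[(G6)] The conclusion of Proposition \ref{p:incomp} holds.
\end{enumerate}
We have shown that $(M,g,u^L)$ is good whp. The rest of the argument is deterministic, and it applies for $L\ge L_0(m,a,\ve)$.

Let $(M,g,u)$ and $(M',g',v)$ be good, with $\Gamma(u)=\Gamma(v)$. Put $\gamma=\ve^{1/6}$ and $n_0=\zeta|B_R|$. Average (G3) over the centers of the balls and use (G1). This shows that a ball of radius at most $2R$, or an intersection $\Omega$ of two such balls, satisfies
\begin{equation}\label{count}
|Z^\pm\cap\Omega|=\zeta\vol(\Omega)+O(\ve)n_0 .
\end{equation}
This holds on both manifolds.

\medskip\noindent\textbf{Step 1.} \emph{Values and markers are matched.}

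Choose an increasing homeomorphism $\varphi$ of $\R$ with $u(\sigma p)=\varphi(v(p))$ for all $p\in\Cr(v)$. The proportion of critical values of $v$ that are at most $t$ equals the proportion of critical values of $u$ that are at most $\varphi(t)$. By (G2),
\[
\nu(-\infty,\varphi(t)]=\nu(-\infty,t]+O(\delta/\log L).
\]
Since $\nu$ has a positive continuous density,
\begin{equation}\label{phi}
|\varphi(t)-t|\le\delta\qquad\text{for }|t|\le1/c .
\end{equation}

Two critical points lie in the same component of $\{v<t\}$ if and only if they are connected in the subgraph of $\Gamma(v)$ spanned by the vertices of value less than $t$. So $\sigma$ maps the critical points in a marker of $v$ onto the critical points in a component of $\{u<\varphi(0)\}$. By \eqref{phi} this component is a weak marker. In particular, $\sigma Z^-(v)\subset Z^+(u)$.

Fix $x\in M'$ and let
\[
S=\sigma\bigl(Z^-(v)\cap B(x,R-\rho)\bigr).
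\]
By \eqref{count}, $|S|=(1+O(\ve))n_0$. Each point of $S$ comes with a weak marker. The corresponding markers of $v$ lie in $B(x,R)$. By (G5) for $v$ and \eqref{phi}, there is $E\in\cF$ such that all critical values of $u$ in these weak markers are within $2\delta$ of $E$.

\medskip\noindent\textbf{Step 2.} \emph{The set $S$ has few clusters.}

Join two points of $S$ if their distance is at most $3/h$, and call the resulting components \emph{clusters}. By (G4), a cluster together with its weak markers lies in a ball of radius $(3|S|+1)/h\le h^{-2}$. Weak markers from different clusters are at least $1/h$ apart. We claim that there are fewer than $2d/k$ clusters.

Otherwise choose $j=\lceil2d/k\rceil$ weak markers from different clusters. Each contains $k^2$ critical points whose values differ by more than $c/2$. By (G1), their mutual distances are at least $c/(2\log L)$. Apply Lemma \ref{l:gram} in normal coordinates. It selects $k$ of these points for which the eigenvalues of $(K(\dist(p,q)))$ are at least $(\log L)^{-C}$.

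Let $T$ be the set of all $kj$ selected points. The matrix entries between different weak markers are $O(h^{1/2})$, so $T$ is free. Now (G6) gives $kj\le(1+C_0\ve)(d+\ve kj)$. For small $\ve$ this contradicts $kj\ge2d$.

Applying (G6) once more, we conclude that
\begin{equation}\label{free}
\text{every free subset of $S$ has at most $(1+O(\ve))d$ elements.}
\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{Most of $S$ lies in one ball of radius $R$.}

Map each cluster into $\R^m$ by normal coordinates at one of its points. Translate the images so that they are at least $1/h$ apart. Call the resulting map $\iota$. The matrix $G=(K(\iota p-\iota q))_{p,q\in S}$ is positive semidefinite. By (G1), its entries differ from $K(\dist(p,q))$ by $O(h^{1/2})$.

Let $r$ be the number of eigenvalues of $G$ that are at least $\ve$, and let $G_1$ be the corresponding spectral part of $G$. Then $G_1$ is the Gram matrix of vectors $e_p\in\R^r$ with $\sum_p\langle z,e_p\rangle^2\ge\ve|z|^2$ for all $z$. Choose $T\subset S$ with $|T|=r$ maximizing $|\det(e_p)_{p\in T}|$. By Cramer's rule, each $e_q$ is a combination of the $e_p$, $p\in T$, with coefficients in $[-1,1]$. Hence
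\[
\sum_{p\in T}\langle z,e_p\rangle^2\ge\ve|S|^{-2}|z|^2 .
\]
Since $G\ge G_1$, the submatrix of $G$ indexed by $T$ has eigenvalues at least $\ve|S|^{-2}$. So $T$ is free, and $r\le(1+O(\ve))d$ by \eqref{free}.

Let $(w_p)$ be a probability vector, and let $Q$ be the diagonal matrix with entries $\sqrt{w_p}$. The matrices $G_1$ and $G-G_1$ are positive semidefinite, and the diagonal entries of $G_1$ are at least $1-\ve$. Therefore
\[
\sum_{p,q}w_pw_qG_{pq}^2=\operatorname{tr}\bigl[(QGQ)^2\bigr]\ge\operatorname{tr}\bigl[(QG_1Q)^2\bigr]\ge\frac{(\operatorname{tr}QG_1Q)^2}r\ge\frac{1-O(\ve)}d .
\]
Recall that $S\subset Z^+(u)$ and use (G3). We see that $\iota S$ satisfies the hypotheses of Proposition \ref{p:ball}, with $\rho-1$, $(1+2\ve)\zeta$ and $O(\ve)$ in place of $\rho$, $\zeta$ and $\ve$. The ball it provides meets the image of only one cluster. Let $\Phi(x)\in M$ be the point that corresponds to its center in the chart of that cluster. Using (G1) and \eqref{count}, we obtain:
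\begin{equation}\label{balls}
\sigma\text{ maps all but $O(\gamma)n_0$ points of }Z^-(v)\cap B(x,R)\text{ into }B(\Phi(x),R).
\end{equation}
This holds for \emph{every} $x\in M'$. Exchanging the roles of $u$ and $v$ gives a map $\Phi':M\to M'$ with the same property for $\sigma^{-1}$.

\medskip\noindent\textbf{Step 4.} \emph{The map $\Phi$ is almost an isometry.}

Let $\ell(s)$ be the volume of the intersection of two unit balls of $\R^m$ whose centers are at distance $s$. It is nonincreasing, $\ell(1)>0$, and $\ell'$ is bounded away from $0$ on $[0,\frac32]$.

Suppose $\dist(x,x')=sR$ with $s\le1$. By \eqref{count} and \eqref{balls}, the set $B(\Phi x,R)\cap B(\Phi x',R)$ contains at least $\zeta R^m(\ell(s)-O(\gamma))$ points of $Z^+(u)$. If $\dist(\Phi x,\Phi x')=s'R$, then \eqref{count} gives $\ell(s')\ge\ell(s)-O(\gamma)$. Hence $s'\le s+O(\gamma)$. For arbitrary $x,x'$, cut a minimizing geodesic into pieces of length $R$ and one shorter piece. This gives
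\begin{equation}\label{lip}
\dist(\Phi x,\Phi x')\le(1+O(\gamma))\dist(x,x')+O(\gamma)R .
\end{equation}
The same estimate holds for $\Phi'$.

The ball $B(\Phi x,R)$ contains $(1+O(\ve))n_0$ points of $Z^+(u)$. By \eqref{balls} for $\Phi$ and for $\Phi'$, the map $\sigma^{-1}$ sends all but $O(\gamma)n_0$ of them into $B(x,R)$, and all but $O(\gamma)n_0$ of them into $B(\Phi'\Phi x,R)$. Hence $\dist(x,\Phi'\Phi x)\le2R$. Likewise $\dist(y,\Phi\Phi'y)\le2R$ for $y\in M$. Together with \eqref{lip}, this yields
\[
\bigl|\dist(\Phi x,\Phi x')-\dist(x,x')\bigr|\le O(\gamma)\dist(x,x')+5R .
\]

Let $P=\{p\in\Cr(v):\dist(\sigma p,\Phi p)\le3R\}$. For each $x$, \eqref{balls} provides $p\in B(x,R)$ with $\sigma p\in B(\Phi x,R)$, and $p\in P$ by \eqref{lip}. So $P$ is $R$-dense and $\sigma(P)$ is $3R$-dense. For $p,q\in P$,
\[
\bigl|\dist(\sigma p,\sigma q)-\dist(p,q)\bigr|\le O(\gamma)\dist(p,q)+11R .
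\]
Divide by $L$ to return to the original metrics, and note that $11R/L\le r_L$. This is (b) with $O(\ve^{1/6})$ in place of $\ve$. To finish, let $\cG(\ve,L)$ be the class of triples that are good for a suitably smaller parameter if $L\ge L_0$, and the empty class otherwise. \qed

\subsection{Proofs of Corollaries \ref{c:rec} and \ref{c:sing}}\label{s:cor}
Part (b) of Theorem \ref{th:main}, with the two triples exchanged, implies
\begin{equation}\label{GH}
d_{GH}\bigl((M,g),(M',g')\bigr)\le\ve\operatorname{diam}(M,g)+3r_L .
\end{equation}

Given an ordered graph $\Gamma$, let $n\le L$ be the largest positive integer such that $\Gamma$ is the graph of a triple in $\bigcap_{j\le n}\cG(1/j,L)$. Let $X_L(\Gamma)$ be the manifold of one such triple, or the round sphere if there is no such $n$. Fix $(M,g)$ and $j_0$. Whp $(M,g,u^L)$ lies in $\cG(1/j,L)$ for all $j\le j_0$. Then so does the triple chosen for $\Gamma(u^L)$, and \eqref{GH} holds with $\ve=1/j_0$. This proves Corollary \ref{c:rec}.

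If $(M,g)$ and $(M',g')$ are not isometric, their Gromov--Hausdorff distance is positive. So \eqref{GH} fails for small $\ve$ and large $L$. The graphs of the triples of $\cG(\ve,L)$ based on $(M,g)$ and on $(M',g')$ then form disjoint sets. By part (a), these sets carry all but $o(1)$ of the two laws. Since the topological type determines the graph, Corollary \ref{c:sing} follows. \qed

\appendix
\section{Proof of Proposition \ref{p:stable}}\label{s:stable}
By \eqref{covd}, the Gaussian vector $\nabla u(p)$ is uniformly nondegenerate for large $L$. Hence $u$ is almost surely Morse \cite{AW}. Moreover $\E(u(p)-u(q))^2>0$ for $p\ne q$. For small $\dist(p,q)$ this follows from the nondegeneracy of $\nabla u$ and Taylor's formula, and otherwise from \eqref{cov}.

Near a Morse function in $H$, the critical points $p_i(u)$ depend smoothly on $u$. The differential of $u\mapsto u(p_i(u))-u(p_j(u))$ is $w\mapsto w(p_i)-w(p_j)$, which is nonzero for $i\neq j$. So two critical values coincide only on a null set. \qed

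\section{The Euclidean random wave}\label{s:F}

\begin{lemma}\label{l:nondeg}
For distinct $x_1,\dots,x_j\in\R^m$, the Gaussian vector $(F(x_l),\nabla F(x_l))_{l\le j}$ is nondegenerate.
\end{lemma}

\begin{proof}
A linear relation means that $\sum_l(s_l+i\,t_l\cdot\theta)e^{ix_l\cdot\theta}=0$ on $S^{m-1}$, with $s_l\in\R$ and $t_l\in\R^m$. Take a $2$-plane on which the $x_l$ have distinct projections, and parametrize its unit circle by $z\in\mathbb C$, $|z|=1$. The relation becomes
\[
\sum_lQ_l(z)e^{\alpha_lz-\bar\alpha_l/z}=0,
\]
with Laurent polynomials $Q_l$ and distinct $\alpha_l\in\mathbb C$. It extends to all $z\ne0$.

If some $Q_l$ were nonzero, then along a generic ray to infinity one term would dominate all the others. So all $Q_l$ vanish. This means that $s_l=0$ and that $t_l$ is orthogonal to the plane. The admissible planes are dense, so $t_l=0$.
\end{proof}

\begin{lemma}\label{l:gram}
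There is $A=A(m,k)$ with the following property. Let $0<s\le\frac12$. Among any $k^2$ points of $\R^m$ with mutual distances at least $s$, there are $k$ for which all eigenvalues of $(K(x_i-x_j))$ are at least $s^A$.
\end{lemma}

\begin{proof}
Either $k$ of the points lie in a closed unit ball, or $k$ of them are $1$-separated.

Consider the first case. The function $\det(K(x_i-x_j))$ is real analytic on $(\R^m)^k$. By Lemma \ref{l:nondeg} it vanishes only when two points coincide. The \L ojasiewicz inequality on $(\bar B_1)^k$ bounds it from below by a power of $s$. All eigenvalues are at most $k$, so the claim follows.

In the second case the least eigenvalue is bounded below by a positive constant. If not, take a sequence of $1$-separated configurations along which it tends to $0$. Along a subsequence, each difference $x_i-x_j$ either converges or tends to infinity. Since $K$ vanishes at infinity, the limit matrix is block diagonal. Its blocks are positive definite by Lemma \ref{l:nondeg}, a contradiction.
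\end{proof}

\begin{lemma}\label{l:exist}
For every $k$ there is $c>0$ such that, with positive probability, $\{F<0\}$ has a bounded $0$-admissible component.
\end{lemma}

\begin{proof}
Let $r_1$ be the first local minimum of $r\mapsto K(r)$. Then $K(r_1)<0$ and $K''(r_1)=-K(r_1)>0$. Choose $n\ge k^2$ with $n>r_1$, so that $j_n(r_1)>0$. The spherical harmonic $Y(\theta)=\operatorname{Re}(\theta_1+i\theta_2)^n$ has $n$ strict minima. Put
\[
f(r\theta)=K(r)+s\,j_n(r)Y(\theta),\qquad s>0\text{ small}.
\]
Then $f$ is negative on a fixed thin shell around $r=r_1$, and positive on a larger sphere. The minimum of $f$ across the shell in the direction $\theta$ is $K(r_1)+sj_n(r_1)Y(\theta)+O(s^2)$. So the shell contains $n$ disjoint compact sets on each of which $f$ attains its minimum only in the interior.

These properties persist under uniformly small perturbations of $f$. The function $f$ lies in the Cameron--Martin space of $F$, and hence in the support of its law. So with positive probability $\{F<0\}$ has a bounded component with at least $k^2$ local minima. Almost surely such a component contains finitely many critical points, with distinct values. It is therefore $0$-admissible for some $c\in\{\frac12,\frac13,\dots\}$. One of these countably many values works with positive probability.
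\end{proof}

\end{document}
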